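\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\widehat{G}}
\newcommand{\Fourier}{\mathcal{F}}
\newcommand{\Lebesgue}{\mathcal{L}}
\newcommand{\Constant}{\mathcal{C}}
\newcommand{\Trans}{\mathcal{T}}
\newcommand{\Ball}{\mathcal{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tp}{\mathrm{t}}

\begin{document}

\title[Exact Fourier type and cotype constants]
{Exact Fourier type and cotype constants \\ with respect to infinite
compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Fourier type and cotype constants of an operator space $E$ are shown
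to be the same for all infinite compact groups. Both equal the $cb$ norm
of the transposition from $S^q(E)$ to $S^{q'}(E)$. Their exact values for
finite-dimensional Lebesgue spaces and Schatten classes follow. For $q=2$
their common value is the $cb$ distance from $E$ to $OH$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a compact group, $E$ an operator space and $1 \le q \le 2$, with
conjugate exponent $q'$. Garc\'{\i}a-Cuerva and Parcet \cite{GP} measure
the validity of the $E$-valued Hausdorff-Young inequality on $G$ by the
constants
$$\Constant_q^1(E,G) = \|\Fourier_{G,E}\|_{cb(L_E^q(G),\Lebesgue_E^{q'}(\G))},
\qquad \Constant_{q'}^2(E,G) =
\|\Fourier_{G,E}^{-1}\|_{cb(\Lebesgue_E^q(\G),L_E^{q'}(G))}.$$
Their finiteness defines Fourier type $q$ and Fourier cotype $q'$ with
respect to $G$. The main theorem of Garc\'{\i}a-Cuerva, Marco and Parcet
\cite{GMP} says that, if $G$ is a compact semisimple Lie group and
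$1 \le p < q \le 2$, then
\begin{equation} \label{Old}
\mathcal{K}(G,q) \, n^{1/p-1/q} \le \Constant_q^1(l^p(n),G) \le n^{1/p-1/q}.
\end{equation}
Here $\mathcal{K}(G,q)>0$ comes from a local Hausdorff-Young inequality for
central functions. They ask whether such a lower estimate also holds for
$l^{p'}(n)$, and they point out that it does, with equality, when $G$ is
abelian or $q=2$.

Two later works are particularly close to these questions. Junge and Parcet
\cite{JP} found the sharp type and cotype exponents of $L^p$ with respect
to systems of independent random unitary matrices. By the comparison of
systems given in \cite{GP2}, their lower estimates also determine the sharp
Fourier exponents of $L^p$. Cowling, Martini, M\"uller and Parcet
\cite{CMMP} computed the local central Hausdorff-Young constant of a compact
connected Lie group. It equals $\mathcal{B}_q^{\dim G}$, where
$\mathcal{B}_q = (q^{1/q}/q'^{\,1/q'})^{1/2}$ is the Babenko-Beckner
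constant, so that \eqref{Old} holds with this value of $\mathcal{K}(G,q)$.
Since $\mathcal{B}_q<1$ for $1<q<2$, the method of \cite{GMP} cannot close
the gap in \eqref{Old}.

We shall prove that there is no gap and that the group plays no role. For
\emph{every} infinite compact group and \emph{every} operator space,
\begin{equation} \label{New}
\Constant_q^1(E,G) = \Constant_{q'}^2(E,G) = \sup_{n \ge 1}
\big\| \tp_n \otimes \id_E \big\|_{cb(S_n^q(E),S_n^{q'}(E))},
\end{equation}
where $\tp_n$ is the transposition of $n \times n$ matrices. In particular
Fourier type $q$ and Fourier cotype $q'$ are one and the same property. For
transference results between particular groups, see Andersson \cite{An} in
the Banach space setting and Lee \cite{Le} in that of operator spaces.

The results are stated in section \ref{Section-Statement}. In section
\ref{Section-Remarks} we collect the tools and deduce from \eqref{New} that
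$$\Constant_q^1(l^p(n),G) = \Constant_q^1(l^{p'}(n),G) = n^{1/p-1/q},$$
and that the corresponding value for $S_n^p$ and $S_n^{p'}$ is
$n^{2(1/p-1/q)}$. Thus \eqref{Old} holds with constant $1$ and with no Lie
structure, and the question of \cite{GMP} has a positive answer with the
best possible constant.

The lower estimate in \eqref{New} is the subject of section
\ref{Section-Lower}. As in \cite{GMP}, we use disjoint translates of one
function of small support. We translate on both sides, and take
coefficients modelled on quantum teleportation, a protocol which Junge and
Palazuelos \cite{JPa} used to construct embeddings between vector-valued
$L^p$ spaces. The function being translated is matrix-valued. This removes
the Babenko-Beckner loss: using the Fej\'er kernels of section
\ref{Section-Fejer}, we show in section \ref{Section-Local} that the local
Hausdorff-Young constant is $1$ in the completely bounded sense. The same
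kernels give the upper estimate in section \ref{Section-Upper}, where the
Fourier transform is factored through a transposition by a form of Fell's
absorption principle.

Finally, section \ref{Section-Quadratic} shows that for $q=2$ the constants
in \eqref{New} equal the $cb$ distance from $E$ to Pisier's space $OH$.
This is an exact form of the non-commutative Kwapie\'n theorem of
\cite{GP2}. The proof adapts a protocol of Beigi and K\"onig \cite{BK}.

\section{Statement of the results}
\label{Section-Statement}

We refer to \cite{ER} for operator spaces, which are always assumed to be
non-zero, and to \cite{P2} for the vector-valued Schatten classes
$S_n^p(E)$ and the operator space structure of $L_E^p$. The group $G$ is
compact Hausdorff, with Haar probability measure $\mu$, and we write $dg$
for $d\mu(g)$. The degree and the character of $\pi \in \G$ are $d_\pi$ and
$\chi_\pi$. As in \cite{GP,GMP},
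$$\widehat{f}(\pi) = \int_G f(g) \pi(g)^* \, dg, \qquad
\|A\|_{\Lebesgue_E^p(\G)} = \Big( \sum_{\pi \in \G} d_\pi
\|A^\pi\|_{S_{d_\pi}^p(E)}^p \Big)^{1/p},$$
with a supremum when $p=\infty$, and $\Lebesgue_E^p(\G)$ carries the
operator space structure of a weighted $l^p$ sum. If $\Ball \subset G$ is
open, $\Constant_q^1(E,G,\Ball)$ denotes the $cb$ norm of the restriction
of $\Fourier_{G,E}: L_E^q(G) \to \Lebesgue_E^{q'}(\G)$ to the functions
vanishing outside $\Ball$. All constants are allowed to be infinite.

\begin{definition}
Let $1 \le q \le 2$ and let $\tp_n(e_{ij}) = e_{ji}$ on $M_n$. The
\emph{transposition constant} of exponent $q$ of an operator space $E$ is
$$\Trans_q(E) = \sup_{n \ge 1} \|\tp_n \otimes
\id_E\|_{cb(S_n^q(E),S_n^{q'}(E))}.$$
\end{definition}

\begin{theorem} \label{Main}
Let $G$ be an infinite compact group and let $\Ball \subset G$ be open and
non-empty. For every operator space $E$ and every $1 \le q \le 2$,
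$$\Constant_q^1(E,G,\Ball) = \Constant_q^1(E,G) = \Constant_{q'}^2(E,G) =
\Trans_q(E).$$
\end{theorem}

It was shown in \cite{GP} that $l^s(n)$ and $S_n^s$ have Fourier type and
cotype constants equal to $1$ when $q \le s \le q'$. The next result covers
all the remaining exponents.

\begin{theorem} \label{Values}
Let $G$ be an infinite compact group, $1 \le p < q \le 2$ and $n \ge 1$.
If $s = p$ or $s = p'$, then
\begin{align*}
\Constant_q^1(l^s(n),G) = \Constant_{q'}^2(l^s(n),G) &= n^{1/p-1/q}, \\
\Constant_q^1(S_n^s,G) = \Constant_{q'}^2(S_n^s,G) &= n^{2(1/p-1/q)}.
\end{align*}
\end{theorem}

Let $d_{cb}(E,OH)$ be the infimum of $\|u\|_{cb} \|u^{-1}\|_{cb}$ over all
complete isomorphisms $u$ from $E$ onto a space $OH(I)$, see \cite{P1}. It
is infinite if there is no such $u$.

\begin{theorem} \label{Quadratic}
For every infinite compact group $G$ and every operator space $E$,
$$\Constant_2^1(E,G) = \Constant_2^2(E,G) = \Trans_2(E) = d_{cb}(E,OH).$$
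\end{theorem}

\section{Some remarks about the constants}
\label{Section-Remarks}

\subsection{Vector-valued spaces}

Let $X^p(E)$ and $Y^p(E)$ stand for any of the spaces $S_n^p(E)$,
$l_E^p(n)$, $L_E^p(\Omega)$ and $\Lebesgue_E^p(\G)$. Rectangular matrices
are regarded as corners of square ones, and we put
$\langle a,b \rangle = \tr(ab^t) = \sum_{ij} a_{ij} b_{ij}$. The following
facts come from the first three chapters of \cite{P2}, see also \cite{GP}.

\begin{itemize}
\item[(P1)] A map $u: E_1 \to E_2$ induces a map $X^p(E_1) \to X^p(E_2)$ of
$cb$ norm at most $\|u\|_{cb}$, which is a complete isometry if $u$ is.
For any $p$, $\|u\|_{cb}$ is the supremum over $m$ of the norms of
$\id \otimes u: S_m^p(E_1) \to S_m^p(E_2)$.

\item[(P2)] $[X^{p_0}(E_0),X^{p_1}(E_1)]_\theta = X^p([E_0,E_1]_\theta)$
completely isometrically, where $1/p = (1-\theta)/p_0 + \theta/p_1$.

\item[(P3)] $S_m^p(S_n^p(E)) = S_{mn}^p(E)$. If $p \le r$ and one of $X,Y$
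is a Schatten class, the natural map $X^p(Y^r(E)) \to Y^r(X^p(E))$ is a
complete contraction (Minkowski), and a complete isometry for $p=r$
(Fubini).

\item[(P4)] $S_n^p(E)^* = S_n^{p'}(E^*)$ for the pairing
$\langle \cdot,\cdot \rangle$. The evaluation
$\gamma(a \otimes b \otimes y) = \langle a,b \rangle y$ is a complete
contraction from $S_n^1(M_n(E)) = S_n^1 \widehat{\otimes} \, cb(S_n^1,E)$
to $E$.

\item[(P5)] The map $x \mapsto axb$ has $cb$ norm at most
$\|a\|_\infty \|b\|_\infty$ on $S_n^p(E)$. The block diagonal matrices form
the $l^p$ sum of their blocks, and the projection onto them is completely
contractive. The norm of $x$ in $S_n^1(E)$ is the infimum of
$\|a\|_2 \|y\|_{M_n(E)} \|b\|_2$ over all factorizations $x = ayb$.

\item[(P6)] $S_n^p(E) = C_p^n \otimes_h E \otimes_h R_p^n$, where
$C_p^n = R_{p'}^n = [C^n,R^n]_{1/p}$. Since the identity between $C^n$ and
$R^n$ has $cb$ norm $\sqrt{n}$ in both directions, interpolation gives
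$\|\id\|_{cb(S_n^p(E),S_n^r(E))} \le n^{|1/p-1/r|}$.
\end{itemize}

We shall repeatedly interpolate between $q=1$ and $q=2$, with parameter
$\theta = 2/q'$. For instance, (P2) gives
$[X^1(Y^\infty(E)),X^2(Y^2(E))]_\theta = X^q(Y^{q'}(E))$. We also fix the
notation
$$\psi = \sum_i e_i \otimes e_i, \qquad \Pi = \psi \psi^* = \sum_{i,j}
e_{ij} \otimes e_{ij}, \qquad \Sigma = \sum_{i,j} e_{ij} \otimes e_{ji},$$
the dimension being clear from the context. The matrix $\Sigma$ is the
unitary flip, and the transposition of either factor exchanges $\Pi$ and
$\Sigma$.

\begin{lemma} \label{Tensor}
Let $X(E)$ be obtained from $E$ by finitely many of the above
constructions, with arbitrary exponents, and let $a \in X(\C)$. Then
$y \mapsto a \otimes y$ is $\|a\|$ times a complete isometry from $E$ into
$X(E)$.
\end{lemma}

\begin{proof}
If $y \in M_k(E)$, the map $\lambda \in \C \mapsto \lambda y$ has $cb$ norm
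$\|y\|$. Hence (P3) and (P1) give
$\|a \otimes y\|_{M_k(X(E))} \le \|a \otimes y\|_{X(M_k(E))} \le
\|a\| \|y\|$. If $y \in S_k^1(E)$, we apply (P1) to a functional norming
$y$ and obtain
$\|a \otimes y\|_{S_k^1(X(E))} \ge \|a \otimes y\|_{X(S_k^1(E))} \ge
\|a\| \|y\|$. By (P1) these estimates bound the $cb$ norms of the map and
of its inverse.
\end{proof}

\subsection{Duality}

By (P4), the adjoint of $\tp_n \otimes \id_E: S_n^q(E) \to S_n^{q'}(E)$ is
the same map with $E^*$ in place of $E$. This gives the first of the
identities
\begin{equation} \label{Duality}
\Trans_q(E^*) = \Trans_q(E), \qquad \Constant_{q'}^2(E,G) =
\Constant_q^1(E^*,G).
\end{equation}
The second is proved in \cite{GP}. Therefore theorem \ref{Main} reduces to
the two estimates
$$\Trans_q(E) \le \Constant_q^1(E,G,\Ball) \qquad \mbox{and} \qquad
\Constant_q^1(E,G) \le \Trans_q(E),$$
which are propositions \ref{Lower} and \ref{Upper} below.

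\subsection{Lebesgue spaces and Schatten classes}

Let us deduce theorem \ref{Values} from theorem \ref{Main}. By
\eqref{Duality} it suffices to treat $s=p'$, and we are free to choose the
group. Note that $1/q'-1/s = 1/p-1/q$.

For the upper estimates we use that
$\Constant_q^1(E_1,G) \le d_{cb}(E_1,E_2) \, \Constant_q^1(E_2,G)$, see
\cite{GP}, with $E_2 = l^{q'}(n)$ or $S_n^{q'}$. We have
$d_{cb}(l^s(n),l^{q'}(n)) \le n^{1/q'-1/s}$, as in \cite[\S 2]{GMP}, while
(P6) gives $d_{cb}(S_n^s,S_n^{q'}) \le n^{2(1/q'-1/s)}$.

For the lower estimate for $l^s(n)$, take $G = \T$ and let $f$ be a vector
of $n$ distinct characters. Then $\|f\| = n^{1/s}$ and
$\|\widehat{f}\| = n^{1/q'}$. For $S_n^s$ we test the transposition on
$\Sigma$. By (P6) and (P3),
$$\|\Sigma\|_{S_n^q(S_n^s)} \le n^{1/q-1/s} \|\Sigma\|_{S_{n^2}^s} =
n^{1/q+1/s}.$$
The scalar evaluation $\gamma$ has norm at most $1$ on $S_n^1(M_n)$ and
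norm $n$ on $S_n^2(S_n^2)$, hence norm at most $n^{2/s}$ on
$S_n^{s'}(S_n^s)$. Using (P6) again,
$$n^2 = \gamma(\Pi) \le n^{2/s} \, n^{1/s'-1/q'} \,
\|\Pi\|_{S_n^{q'}(S_n^s)}.$$
Thus $\|\Pi\|_{S_n^{q'}(S_n^s)} \ge n^{1+1/q'-1/s}$. Dividing the two
estimates, we obtain $\Trans_q(S_n^s) \ge n^{2(1/q'-1/s)}$, as required.

\section{On the lower estimate for $\Constant_q^1(E,G)$}
\label{Section-Lower}

\begin{proposition} \label{Lower}
Let $G$ be an infinite compact group, let $\Ball \subset G$ be open and
non-empty and let $1 \le q \le 2$. Then
$\Trans_q(E) \le \Constant_q^1(E,G,\Ball)$ for every operator space $E$.
\end{proposition}

Fix $n \ge 1$ and unitaries $W_1, \ldots, W_{n^2} \in M_n$ such that
$\tr(W_h^* W_k) = n \delta_{hk}$, for instance the products of powers of
the clock and shift matrices. The $n^2 \times n^2$ matrix
\begin{equation} \label{Bell}
A_{h,(b,j)} = n^{-1/2} \, \overline{W_h(b,j)}
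\end{equation}
is then unitary. For $x \in M_n \otimes E$ and $1 \le h,k \le n^2$ we define
elements of $M_{n^3} \otimes E$ by
$$\Theta_{hk}(x) = e_{hk} \otimes W_k x W_h^*, \qquad Z(x) = \sum_{h,k}
\Theta_{hk}(x),$$
and we write $\Theta(x)$ for the family $(\Theta_{hk}(x))_{h,k}$. The order
of the indices $h$ and $k$ in this definition is essential.

\begin{lemma} \label{Teleportation}
For $1 \le q \le 2$ we have
\begin{itemize}
\item[$(i)$] $\|Z\|_{cb(S_n^q(E),S_{n^3}^{q'}(E))} = n^{1+2/q'} \,
\|\tp_n \otimes \id_E\|_{cb(S_n^q(E),S_n^{q'}(E))}$,
\item[$(ii)$] $\|\Theta\|_{cb(S_n^q(E),S_{n^3}^{q'}(l_E^q(n^4)))} \le
n^{1+2/q'}$.
\end{itemize}
\end{lemma}

\begin{proof}
The entry of $Z(x)$ in row $(h,a)$ and column $(k,b)$ is
$$\sum_{i,j} W_k(a,i) \, x_{ij} \, \overline{W_h(b,j)} = n \sum_{i,j}
A_{h,(b,j)} \, x_{ij} \, \overline{A_{k,(a,i)}}.$$
Hence $Z(x) = n (A \otimes 1) Z_0(x) (A^* \otimes 1)$, where $Z_0(x)$ has
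the entry $\delta_{b'b} \delta_{aa'} x_{ij}$ in row $(b',j,a)$ and column
$(a',i,b)$. Up to the order of the factors, $Z_0(x)$ is
$\Sigma \otimes (\tp_n \otimes \id_E)(x)$. As
$\|\Sigma\|_{q'} = n^{2/q'}$, assertion $(i)$ follows from (P3), (P5) and
lemma \ref{Tensor}.

It is enough to prove $(ii)$ for $q=1$ and $q=2$. If $q=2$, each of the
$n^4$ maps $\Theta_{hk}$ is a complete isometry, and Fubini's theorem gives
$\|\Theta\|_{cb} = n^2$. If $q=1$, consider the scalar kernel
$$\mathrm{T} = \sum_{i,j} e_{ij} \otimes \Theta(e_{ij}) \in
M_n\big(M_{n^3}(l^1(n^4))\big).$$
The map $\Theta$ is obtained by applying $y \mapsto \mathrm{T} \otimes y$
to the entries of $x \in S_n^1(E)$ and then applying $\gamma$. By lemma
\ref{Tensor}, (P1) and (P4) we get $\|\Theta\|_{cb} \le \|\mathrm{T}\|$.
The vectors $w_k = n^{-1/2} (1 \otimes W_k) \psi$ form an orthonormal basis
of $\C^n \otimes \C^n$, and
$\sum_{ij} e_{ij} \otimes W_k e_{ij} W_h^* = n \, w_k w_h^*$. Since $l^1$
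is a maximal operator space,
$$\|\mathrm{T}\| = n \sup \Big\| \sum_{h,k} e_{hk} \otimes w_k w_h^*
\otimes z_{hk} \Big\|,$$
the supremum being over all families of contractions $z_{hk}$ on a Hilbert
space. The operator inside the norm sends $e_k \otimes w_h \otimes \eta$ to
$e_h \otimes w_k \otimes z_{hk} \eta$. It permutes mutually orthogonal
subspaces and is contractive on each of them, so $\|\mathrm{T}\| \le n$.
\end{proof}

\begin{proof}[Proof of proposition \ref{Lower}]
An infinite compact group has no isolated points. Take non-empty open sets
$O_1,O_2$ with $O_1 O_2 \subset \Ball$, and distinct points
$s_1, \ldots, s_{n^2} \in O_2$. We can choose
$r_1, \ldots, r_{n^2} \in O_1$ so that the $n^4$ products $r_k s_h$ are
distinct, since at each step only finitely many points have to be avoided.
There is then an open neighborhood $V$ of the identity such that the sets
$r_k V s_h$ are pairwise disjoint and contained in $\Ball$.

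Let $\phi \in S_m^q(L^q(G))$ be of norm $1$ and vanish outside $V$. Put
$\phi_{hk}(g) = \phi(r_k^{-1} g s_h^{-1})$ and define
$$\Phi: x \in S_n^q(E) \longmapsto \sum_{h,k} \phi_{hk} \otimes
\Theta_{hk}(x) \in S_m^q\big(S_{n^3}^{q'}(L_E^q(G))\big).$$
Let $\widehat{\Phi}(x) \in S_m^q(S_{n^3}^{q'}(\Lebesgue_E^{q'}(\G)))$ be the
entrywise Fourier transform of $\Phi(x)$. All the functions involved vanish
outside $\Ball$, so (P1) gives
$\|\widehat{\Phi}\|_{cb} \le \Constant_q^1(E,G,\Ball) \|\Phi\|_{cb}$.

\smallskip

\noindent $(i)$ \textbf{The norm of $\Phi$.} Write $E_1 = l_E^q(n^4)$. The
map $\Phi$ is the composition of $\Theta$ with the maps
$$S_{n^3}^{q'}(E_1) \to S_m^q\big(L^q(V;S_{n^3}^{q'}(E_1))\big) \to
S_m^q\big(S_{n^3}^{q'}(L_{E_1}^q(V))\big) \to
S_m^q\big(S_{n^3}^{q'}(L_E^q(G))\big).$$
The first one is $y \mapsto \phi \otimes y$, and the second is Minkowski's
map. The third is induced by the complete isometry
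$L_{E_1}^q(V) \to L_E^q(G)$ which carries the coordinate $(h,k)$ to the set
$r_k V s_h$. All three are complete contractions, whence
$\|\Phi\|_{cb} \le n^{1+2/q'}$.

\smallskip

\noindent $(ii)$ \textbf{The norm of $\widehat{\Phi}$.} We have
$\widehat{\phi}_{hk}(\pi) = \pi(s_h)^* \widehat{\phi}(\pi) \pi(r_k)^*$. By
Fubini's theorem $S_{n^3}^{q'}(\Lebesgue_E^{q'}(\G))$ is the weighted
$l^{q'}$ sum of the spaces $S_{n^3 d_\pi}^{q'}(E)$. Multiply the component
$\pi$ on the left and on the right, respectively, by the unitaries
$$\sum_h e_{hh} \otimes 1_n \otimes \pi(s_h) \qquad \mbox{and} \qquad
\sum_k e_{kk} \otimes 1_n \otimes \pi(r_k).$$
This is a complete isometry, and it transforms $\widehat{\Phi}(x)$ into
$$\widehat{\phi} \otimes Z(x) \in
S_m^q\big(\Lebesgue^{q'}_{S_{n^3}^{q'}(E)}(\G)\big).$$
By lemma \ref{Tensor}, $\|\widehat{\Phi}\|_{cb} =
\|\widehat{\phi}\|_{S_m^q(\Lebesgue^{q'}(\G))} \|Z\|_{cb}$.

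\smallskip

Combining these computations with lemma \ref{Teleportation} $(i)$, the
powers of $n$ cancel:
$$\|\widehat{\phi}\|_{S_m^q(\Lebesgue^{q'}(\G))} \,
\|\tp_n \otimes \id_E\|_{cb(S_n^q(E),S_n^{q'}(E))} \le
\Constant_q^1(E,G,\Ball).$$
Theorem \ref{Local} below, whose proof does not depend on this section,
allows us to choose $m$ and $\phi$ so that the first factor is as close to
$1$ as we wish. Since $n$ is arbitrary, the proposition follows.
\end{proof}

\section{Fej\'er kernels on a compact group}
\label{Section-Fejer}

Let $G$ be any compact group. Let $F \subset \G$ be finite, non-empty and
\emph{symmetric}, that is, closed under $\pi \mapsto \overline{\pi}$. Define
$$D_F = \sum_{\pi \in F} d_\pi \chi_\pi, \qquad N_F = \sum_{\pi \in F}
d_\pi^2, \qquad K_F = \frac{D_F^2}{N_F}.$$
The function $D_F$ is real, central and invariant under inversion, and
$K_F$ is a probability density. Thus
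$\widehat{K}_F(\pi) = \kappa_F(\pi) 1_{d_\pi}$, where
\begin{equation} \label{Kappa}
\kappa_F(\pi) = \frac{1}{N_F d_\pi} \int_G D_F^2 \, \overline{\chi_\pi} \,
d\mu \in [0,1].
\end{equation}
Non-negativity holds because the integral is a multiplicity. The span
$H_F \subset L^2(G)$ of the coefficients of the representations in $F$ has
dimension $N_F$. It is invariant under left and right translations and under
complex conjugation. We fix an orthonormal basis $\xi_1, \ldots, \xi_{N_F}$
of $H_F$ made of real functions. The orthogonal projection onto $H_F$ has
kernel
\begin{equation} \label{Kernel}
\sum_i \xi_i(g) \xi_i(h) = D_F(gh^{-1}).
\end{equation}

The next lemma is the F\o lner property of $\G$, which is known in the more
general context of fusion algebras, see \cite{HI}. We include the usual
level set argument.

\begin{lemma} \label{Folner}
Given a finite set $S \subset \G$ and $\varepsilon > 0$, there is a finite
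non-empty symmetric set $F \subset \G$ such that
$\kappa_F(\alpha) \ge 1 - \varepsilon$ for all $\alpha \in S$.
\end{lemma}

\begin{proof}
Consider the non-negative numbers
$$w_\alpha(\pi,\sigma) = \frac{d_\pi d_\sigma}{d_\alpha} \int_G \chi_\pi \,
\overline{\chi_\sigma} \, \overline{\chi_\alpha} \, d\mu.$$
Counting dimensions in $\sigma \otimes \alpha$ and in
$\pi \otimes \overline{\alpha}$, we find
$\sum_\pi w_\alpha(\pi,\sigma) = d_\sigma^2$ and
$\sum_\sigma w_\alpha(\pi,\sigma) = d_\pi^2$. It follows that
\begin{equation} \label{Boundary}
\sum_{\pi,\sigma} w_\alpha(\pi,\sigma) \, |1_F(\pi) - 1_F(\sigma)| =
2 N_F \big( 1 - \kappa_F(\alpha) \big).
\end{equation}
Given $\delta>0$, let $O$ be the set where
$\operatorname{Re} \chi_\alpha > (1-\delta) d_\alpha$ for all
$\alpha \in S$. It is an open neighborhood of the identity, invariant under
conjugation and inversion. Hence
$\varphi = \mu(O)^{-1/2} 1_O = \sum_\pi c_\pi d_\pi \chi_\pi$ with real
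coefficients satisfying $c_{\overline{\pi}} = c_\pi$ and
$\sum_\pi d_\pi^2 c_\pi^2 = 1$. For $\alpha \in S$,
$$\sum_{\pi,\sigma} w_\alpha(\pi,\sigma) c_\pi c_\sigma =
\frac{1}{d_\alpha} \int_G \varphi^2 \, \overline{\chi_\alpha} \, d\mu \ge
1 - \delta.$$
Therefore $\sum w_\alpha(\pi,\sigma) (c_\pi - c_\sigma)^2 \le 2\delta$, and
the Cauchy-Schwarz inequality gives
$\sum w_\alpha(\pi,\sigma) |c_\pi^2 - c_\sigma^2| \le 2 \sqrt{2\delta}$.
The sets $F_u = \{\pi: c_\pi^2 > u\}$, $u>0$, are finite and symmetric.
Integrating \eqref{Boundary} over those $u$ for which $F_u$ is not empty,
$$\int N_{F_u} \sum_{\alpha \in S} \big( 1 - \kappa_{F_u}(\alpha) \big) \,
du \le |S| \sqrt{2\delta}, \qquad \mbox{while} \qquad \int N_{F_u} \, du =
1.$$
If $|S| \sqrt{2\delta} < \varepsilon$, one of the sets $F_u$ has the
required property.
\end{proof}

\section{A completely bounded local Hausdorff-Young inequality}
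\label{Section-Local}

The following result should be compared with the scalar case, where the
local constant of a Lie group of positive dimension is strictly smaller than
$1$ for $1<q<2$, see \cite{CMMP}.

\begin{theorem} \label{Local}
Let $G$ be a compact group, let $V \subset G$ be open and non-empty and let
$1 \le q \le 2$. For every $\varepsilon > 0$ there are $N \ge 1$ and a
non-zero $\phi \in S_N^q(L^q(G))$, vanishing outside $V$, such that
$$\|\widehat{\phi}\|_{S_N^q(\Lebesgue^{q'}(\G))} \ge (1-\varepsilon)
\|\phi\|_{S_N^q(L^q(G))}.$$
\end{theorem}

\begin{proof}
Let $F$ be as in section \ref{Section-Fejer} and put $N = N_F$. We take the
column $\phi = \sum_i e_{i1} \otimes 1_V \xi_i$. By \eqref{Kernel} we have
$\sum_i \xi_i^2 = N$, so that Fubini's theorem gives
\begin{equation} \label{Norm-phi}
\|\phi\|_{S_N^q(L^q(G))} = N^{1/2} \mu(V)^{1/q}.
\end{equation}
The real symmetric matrix $c_{ij} = \int_V \xi_i \xi_j \, d\mu$ satisfies
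$0 \le c \le 1$ and $\tr c = N \mu(V)$. In particular
$\|c\|_2^2 \le N \mu(V)$. Let $(\cdot | \cdot)$ be the inner product of
$\Lebesgue^2(\G)$. The elements $\widehat{\xi}_j$ form an orthonormal basis
of the part of $\Lebesgue^2(\G)$ supported in $F$. For a matrix
$B = (B_{ij})$ with entries in $\Lebesgue^\infty(\G)$, define
$$\Lambda(B) = \sum_{i,j} c_{ij} \, (B_{i1} | \widehat{\xi}_j).$$

On $S_N^2(\Lebesgue^2(\G))$ this functional has norm
$\|c\|_2 \le (N \mu(V))^{1/2}$. We claim that its norm on
$S_N^1(\Lebesgue^\infty(\G))$ is at most $N^{1/2}$. By (P5) it suffices to
consider $B = ayb$, with $\|a\|_2, \|b\|_2 \le 1$ and $y$ a contraction in
$M_N(\Lebesgue^\infty(\G))$. If $(z_l)$ is the first column of $yb$, then
$B_{i1} = \sum_l a_{il} z_l$ and $\sum_l z_l^* z_l \le 1$. Consequently
$$\sum_{j,l} |(z_l | \widehat{\xi}_j)|^2 = \sum_{\pi \in F} d_\pi \tr
\sum_l (z_l^\pi)^* z_l^\pi \le N,$$
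and $|\Lambda(B)| = |\sum_{j,l} (ca)_{jl} (z_l | \widehat{\xi}_j)| \le
\|ca\|_2 N^{1/2} \le N^{1/2}$. This proves the claim. By interpolation, the
norm of $\Lambda$ on $S_N^q(\Lebesgue^{q'}(\G))$ is at most
$N^{1/2} \mu(V)^{1/q'}$.

On the other hand, Plancherel's theorem and \eqref{Kernel} yield
$$\Lambda(\widehat{\phi}) = \sum_{i,j} c_{ij}^2 = N \int_V \int_V
K_F(gh^{-1}) \, dg \, dh = N \sum_{\pi \in \G} \kappa_F(\pi) \, d_\pi
\|\widehat{1_V}(\pi)\|_2^2.$$
Together with \eqref{Norm-phi}, this shows that
$$\frac{\|\widehat{\phi}\|_{S_N^q(\Lebesgue^{q'}(\G))}}
{\|\phi\|_{S_N^q(L^q(G))}} \ge \frac{1}{\mu(V)} \sum_{\pi \in \G}
\kappa_F(\pi) \, d_\pi \|\widehat{1_V}(\pi)\|_2^2.$$
Since $\sum_\pi d_\pi \|\widehat{1_V}(\pi)\|_2^2 = \mu(V)$, lemma
\ref{Folner} provides a set $F$ for which the right-hand side is at least
$1-\varepsilon$.
\end{proof}

\section{On the upper estimate for $\Constant_q^1(E,G)$}
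\label{Section-Upper}

\begin{proposition} \label{Upper}
Let $G$ be a compact group, finite or infinite, and let $1 \le q \le 2$.
Then $\Constant_q^1(E,G) \le \Trans_q(E)$ for every operator space $E$.
\end{proposition}

Fix $F$ as in section \ref{Section-Fejer} and put $N = N_F$. Let
$\rho_g \in M_N$ be the matrix, in the basis $(\xi_i)$, of the left
translation $\xi \mapsto \xi(g^{-1} \cdot)$ on $H_F$. Then $\rho$ is a real
orthogonal representation with character $D_F$. Set
$$\Delta_g = (\rho_g \otimes 1) \Sigma (\rho_g \otimes 1) = (\rho_g \otimes
\rho_g) \Sigma.$$
For $f \in L_E^1(G)$ and $Y \in M_N \otimes M_N \otimes E$ we define
$$J(f) = \int_G (\rho_g \otimes 1) \Pi (\rho_g \otimes 1) \otimes f(g) \,
dg, \qquad Q(Y)^\pi = \int_G \pi(g) \otimes \langle \Delta_g, Y \rangle \,
dg,$$
where the pairing acts on $M_N \otimes M_N$ and takes values in $E$.

\begin{lemma} \label{J}
The map $J: L_E^q(G) \to S_N^q(S_N^q(E))$ has $cb$ norm at most $N^{1/q}$.
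\end{lemma}

\begin{proof}
Let $u_g = (\rho_g \otimes 1) \psi$. Since
$(\rho_g^t \otimes 1) \psi = (1 \otimes \rho_g) \psi = \Sigma u_g$, we have
$(\rho_g \otimes 1) \Pi (\rho_g \otimes 1) = u_g u_g^* \Sigma$. By (P3) and
(P5) we may thus replace $J$ by $J_0 \otimes \id_E$, where
$J_0(f) = \int_G f(g) u_g u_g^* \, dg$. The Gram kernel
$u_h^* u_g = D_F(gh^{-1})$ is that of an orthogonal projection on $L^2(G)$.
Hence $\zeta \mapsto \int_G \zeta(g) u_g \, dg$ is a contraction on
$L^2(G)$, which means that $J_0(1) \le 1$. Being completely positive, $J_0$
is a complete contraction from $L^\infty(G)$ to $M_{N^2}$. Moreover
$\|u_g u_g^*\|_1 = N$ and $L^1(G)$ is maximal, so $J_0$ has $cb$ norm at
most $N$ from $L^1(G)$ to $S_{N^2}^1$. We tensor these two estimates with
$\id_E$, using the minimal and the projective tensor product respectively,
and interpolate.
\end{proof}

\begin{lemma} \label{Q}
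The map $Q: S_N^q(S_N^{q'}(E)) \to \Lebesgue_E^{q'}(\G)$ has $cb$ norm at
most $N^{1/q'}$.
\end{lemma}

\begin{proof}
By interpolation we only need to consider $q=2$ and $q=1$.

\smallskip

\noindent $(i)$ \textbf{The case $q=2$.} By \eqref{Kappa}, the multiplicity
of $\pi$ in $\rho \otimes \rho$ is
$m_\pi = N d_\pi \kappa_F(\pi) \le N d_\pi$. Let $U$ be a unitary such that
$U^* (\rho \otimes \rho) U$ is block diagonal, with $m_\pi$ blocks equal to
$\pi$. Let $Y_{\pi,l}$, $1 \le l \le m_\pi$, be the corresponding diagonal
blocks of $U^* Y \Sigma U$. Then
$$\langle \Delta_g, Y \rangle = \tr \big( (\rho_g \otimes \rho_g)^* Y
\Sigma \big) = \sum_{\pi,l} \tr \big( \pi(g)^* Y_{\pi,l} \big),$$
and Schur's orthogonality relations give
$Q(Y)^\pi = d_\pi^{-1} \sum_l Y_{\pi,l}$. By the Cauchy-Schwarz inequality
and (P5),
$$\sum_\pi d_\pi \|Q(Y)^\pi\|_{S_{d_\pi}^2(E)}^2 \le \sum_\pi
\frac{m_\pi}{d_\pi} \sum_l \|Y_{\pi,l}\|_{S_{d_\pi}^2(E)}^2 \le N
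\|Y\|_{S_{N^2}^2(E)}^2.$$
Replacing $E$ by $S_k^2(E)$ we obtain $\|Q\|_{cb} \le N^{1/2}$.

\smallskip

\noindent $(ii)$ \textbf{The case $q=1$.} Fix $\pi$. We have to show that
$Y \mapsto Q(Y)^\pi$ is a complete contraction from $S_N^1(M_N(E))$ to
$M_{d_\pi}(E)$. We identify $a \in M_N$ with its kernel
$a(s,r) = \sum_{ij} a_{ij} \xi_i(s) \xi_j(r)$. For $a,b \in M_N$,
$$\langle \Delta_g, a \otimes b \rangle = \tr(\rho_g^{-1} a \rho_g^{-1} b)
= \int_G \int_G a(gs,g^{-1}r) \, b(r,s) \, ds \, dr.$$
The substitution $g = rv^{-1}$, $s = vk$ preserves the Haar measure of
$G^3$. It gives
$$Q(a \otimes b)^\pi = \int_G \Big[ \int_G \int_G a(rk,v) \, b(r,vk) \,
\pi(r) \pi(v)^* \, dr \, dv \Big] dk.$$
Let $\lambda_k$ be the orthogonal matrix of the right translation
$\xi \mapsto \xi(\cdot \, k)$ on $H_F$. Then $a(rk,v)$ is the kernel of
$\lambda_k a$, and $b(r,vk)$ is the kernel of $b \lambda_k^t$. Let
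$\Gamma \in M_N(M_{d_\pi})$ have entries
$\Gamma_{il} = \int_G \xi_i \xi_l \, \pi \, d\mu$. It is a contraction,
because it is a compression of the unitary operator of multiplication by
$\pi(\cdot)$ on $L^2(G;\C^{d_\pi})$. So
$\Psi(b) = \Gamma (b \otimes 1) \Gamma^*$ is a complete contraction from
$M_N$ to $M_N(M_{d_\pi})$. Expanding the kernels, we see that for all
$a,b \in M_N$
$$\int_G \int_G a(r,v) \, b(r,v) \, \pi(r) \pi(v)^* \, dr \, dv =
\sum_{i,j} a_{ij} \Psi(b)_{ij} = \gamma\big(a \otimes \Psi(b)\big).$$
Therefore, for $y \in E$,
$$Q(a \otimes b \otimes y)^\pi = \int_G \gamma \big( \lambda_k a \otimes
\Psi(b \lambda_k^t) \otimes y \big) \, dk.$$
By (P1), (P4) and (P5), the right-hand side is an average of complete
contractions from $S_N^1(M_N(E))$ to $M_{d_\pi}(E)$.
\end{proof}

\begin{proof}[Proof of proposition \ref{Upper}]
Write $\pi(f) = \int_G \pi(g) \otimes f(g) \, dg$. Since inversion
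preserves $\mu$, the constant $\Constant_q^1(E,G)$ is the $cb$ norm of
$f \mapsto (\pi(f))_\pi$. Transposing the second factor of $J(f)$ changes
$\Pi$ into $\Sigma$, so that
$$(\id \otimes \tp_N \otimes \id_E) J(f) = \int_G \Delta_h \otimes f(h) \,
dh.$$
Moreover $\langle \Delta_g, \Delta_h \rangle = D_F(gh^{-1})^2 =
N K_F(gh^{-1})$, and so $Q(\Delta_h)^\pi = N \kappa_F(\pi) \pi(h)$. We
arrive at the factorization
$$Q \circ (\id \otimes \tp_N \otimes \id_E) \circ J \, (f) = N \big(
\kappa_F(\pi) \, \pi(f) \big)_{\pi \in \G}.$$
By (P1) the middle map has $cb$ norm at most $\Trans_q(E)$ from
$S_N^q(S_N^q(E))$ to $S_N^q(S_N^{q'}(E))$. Lemmas \ref{J} and \ref{Q} now
show that $f \mapsto (\kappa_F(\pi) \pi(f))_\pi$ has $cb$ norm at most
$\Trans_q(E)$, for every $F$. By lemma \ref{Folner}, the same bound holds
for $f \mapsto (\pi(f))_{\pi \in S}$ whenever $S \subset \G$ is finite.
Letting $S$ increase to $\G$, we obtain the proposition.
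\end{proof}

The proofs of theorems \ref{Main} and \ref{Values} are now complete.

\section{The quadratic case}
\label{Section-Quadratic}

To prove theorem \ref{Quadratic} it remains to show that
$\Trans_2(E) = d_{cb}(E,OH)$. The norm of $S_n^2(OH(I))$ is the Hilbertian
tensor norm, see \cite{P2}. Thus $\Trans_2(OH(I)) = 1$ by (P1) and (P3),
and $\Trans_2(E) \le d_{cb}(E,OH)$. For the converse we may assume that
$\Trans_2(E)$ is finite, and we combine the next two results. The first is
Pisier's criterion \cite[Theorem 6.11]{P2}. We recall the argument in order
to keep track of the constant.

\begin{lemma} \label{Pisier}
Assume that $U \otimes \id_E$ has norm at most $c$ on $S_n^2(E)$, for every
$n$ and every unitary operator $U$ on the Hilbert space $S_n^2$. Then
$d_{cb}(E,OH) \le c$.
\end{lemma}

\begin{proof}
For a finite matrix $x$ with entries in $E$, let $\|x\|$ be its norm in
$S^2(E)$ and let $\sigma_x(\eta) = \sum_{ij} |\eta(x_{ij})|^2$ for
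$\eta \in E^*$. Both $\sigma_x$ and $\|x\|^2$ are additive under block
diagonal sums. If $\sigma_y \le \sigma_x$ then, after adding zero entries,
$y = (v \otimes \id_E) x$ for some contraction $v$ on $S_n^2$. As $v$ is an
average of unitaries, $\|y\| \le c \|x\|$. On the real vector space spanned
by the functions $\sigma_x$, define
$$\nu(\varphi) = \inf \big\{ c^2 \|x\|^2 - \|y\|^2 : \ \varphi \le \sigma_x
- \sigma_y \big\}.$$
We have just seen that $\nu(0) = 0$. It follows that $\nu$ is finite and
sublinear, so it dominates a linear functional $\ell$. Then
$\|x\|^2 \le \ell(\sigma_x) \le c^2 \|x\|^2$. The formula
$|e|^2 = \ell(\sigma_e)$ defines a Hilbertian norm on $E$ such that
$\|x\|^2 \le \sum_{ij} |x_{ij}|^2 \le c^2 \|x\|^2$, and (P1) gives the
result.
\end{proof}

\begin{proposition} \label{Ports}
For every unitary operator $U$ on $S_n^2$, the norm of $U \otimes \id_E$ on
$S_n^2(E)$ is at most $\Trans_2(E)$.
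\end{proposition}

\begin{proof}
The argument is a coherent version of the protocol of \cite{BK}, which
relies on the port-based teleportation of Ishizaka and Hiroshima \cite{IH}.
We work with tensor products of $E$ and finitely many spaces $\C^k$, each
of which is declared to be a \emph{left} or a \emph{right} factor. A tensor
is then an $E$-valued matrix, with rows indexed by the left factors and
columns by the right ones, and $\|\cdot\|$ is its norm in $S^2(E)$.
Euclidean norms are written $|\cdot|$. By (P1), (P3), (P5) and lemma
\ref{Tensor}, the following rules hold.
\begin{itemize}
\item[(a)] A contraction acting only on left factors, or only on right
factors, does not increase the norm.
\item[(b)] Tensoring with a vector $\Omega$ in additional factors multiplies
the norm by $|\Omega|$.
\item[(c)] Moving some left factors to the right and, at the same time, some
right factors to the left multiplies the norm by at most $\Trans_2(E)$.
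\end{itemize}
Let $L = \C^n \otimes \C^n$ and $d = n^2$. We regard $U$ as an operator on
$L$, we omit $\id_E$ from the notation, and we fix
$x \in S_n^2(E) = L \otimes E$.

\smallskip

\noindent \textbf{Step 1.} With the unitaries $W_h$ of section
\ref{Section-Lower}, let
$$y = \frac{1}{n} \sum_{h=1}^{d} e_h \otimes (W_h \otimes 1) x \in \C^d
\otimes L_0 \otimes E,$$
where $\C^d$ is a left factor and $L_0$, a copy of $L$, is a right factor.
As a matrix, $y = \overline{A} \, (n^{-1/2} 1_n \otimes x)$ with $A$ given
by \eqref{Bell}. Hence $\|y\| = \|x\|$.

\smallskip

\noindent \textbf{Step 2.} Take left copies $L_1, \ldots, L_M$ and right
copies $L_1', \ldots, L_M'$ of $L$. Let $\omega = d^{-1/2} \psi$, a unit
vector of $L \otimes L$, and let $\Omega$ be the product of the copies of
$\omega$ in $L_i \otimes L_i'$, $1 \le i \le M$. Let $P_i$ be the
projection onto $\omega$ in $L_0 \otimes L_i'$. If $\xi \in L_0$ is a unit
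vector and $\zeta = \xi \otimes \Omega$, a direct computation gives
$$P_i \zeta = \frac{1}{d} \, \xi_{L_i} \otimes \Omega_i, \qquad
(P_i \zeta | P_j \zeta) = d^{-4} \quad (i \neq j).$$
Here $\xi_{L_i}$ is $\xi$ placed in $L_i$, and $\Omega_i$ is the product of
the copies of $\omega$ in $L_0 \otimes L_i'$ and in $L_j \otimes L_j'$,
$j \neq i$. Consider the operator $B = d M^{-1/2} \sum_i e_i \otimes P_i$,
which acts on the right factors and creates a new right factor $\C^M$. As
$B^*B = d^2 M^{-1} \sum_i P_i$, we get
$|(B^*B - 1) \zeta|^2 = (d^2-1)/M$. If $B_0$ is the partial isometry in the
polar decomposition of $B$, then
$$|(B - B_0) \zeta| \le |((B^*B)^{1/2} - 1) \zeta| \le |(B^*B - 1) \zeta|
\le d M^{-1/2}.$$
We apply (a) and (b) to $B_0(y \otimes \Omega)$. For the remainder
$(B-B_0)(y \otimes \Omega)$ we expand $y$ in its $d^2$ entries and use (b).
It follows that
$$y' = B(y \otimes \Omega) = \frac{1}{n \sqrt{M}} \sum_{h,i} e_h \otimes
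e_i \otimes \big( (W_h \otimes 1) x \big)_{L_i} \otimes \Omega_i$$
satisfies $\|y'\| \le \|x\| + C M^{-1/2}$, where $C$ does not depend on $M$.

\smallskip

\noindent \textbf{Step 3.} On the left factors we apply the unitary
$\sum_h e_{hh} \otimes (U (W_h^* \otimes 1))^{\otimes M}$. On the right
factor $\C^M$ we apply the isometry $e_i \mapsto e_i \otimes e_i$. The
result is
$$y'' = \frac{1}{\sqrt{M}} \sum_{i=1}^M e_i \otimes e_i \otimes (Ux)_{L_i}
\otimes \Omega_i',$$
where each $\Omega_i'$ is a unit vector in the remaining factors. By (a),
$\|y''\| \le \|y'\|$.

\smallskip

\noindent \textbf{Step 4.} Write $L_i = L_i^1 \otimes L_i^2$, with
$L_i^1 = L_i^2 = \C^n$. We move $L_1^2, \ldots, L_M^2$ to the right and one
of the two factors $\C^M$ to the left. This is a single application of (c).
Each side now has a factor $\C^M$. On the left we apply the unitary which,
on the subspace corresponding to $e_i$, exchanges $L_1^1$ and $L_i^1$. On
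the right we do the same with $L_1^2$ and $L_i^2$. We obtain
$(Ux)_{L_1} \otimes \Omega''$ for a unit vector $\Omega''$, with $L_1^1$ on
the left and $L_1^2$ on the right. By (b), the norm of this tensor is
$\|Ux\|_{S_n^2(E)}$. Therefore
$$\|Ux\|_{S_n^2(E)} \le \Trans_2(E) \big( \|x\|_{S_n^2(E)} + C M^{-1/2}
\big),$$
and we let $M \to \infty$.
\end{proof}

This proves theorem \ref{Quadratic}. We close with two remarks on the scope
of the results.

\begin{remark}
The constant $\Trans_q(E)$ controls every linear map
$v: S_n^q \to S_n^{q'}$. Indeed, restricting the transposition to rows and
to columns and using (P6), we see that the flips
$E \otimes_h R_q^n \to R_q^n \otimes_h E$ and
$R_{q'}^n \otimes_h E \to E \otimes_h R_{q'}^n$ have $cb$ norm at most
$\Trans_q(E)$. The factorization
$$S_n^q(E) \longrightarrow S_n^q \otimes_h E \longrightarrow S_n^{q'}
\otimes_h E \longrightarrow S_n^{q'}(E)$$
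then gives $\|v \otimes \id_E\|_{cb} \le \Trans_q(E)^2 \|v\|_{cb}$. By
theorem \ref{Quadratic} the square can be removed when $q=2$. We do not know
whether it can be removed for general $v$ when $1<q<2$.
\end{remark}

\begin{remark}
The proof of proposition \ref{Lower} uses matrices of arbitrarily large
size, as the definition of the constants allows. It does not determine the
ordinary operator norm of $\Fourier_{G,E}$. In particular, we make no claim
about the dependence on the group of the classical Fourier type of a Banach
space.
\end{remark}

\end{document}
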